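# Noether's theorem for rational curves in projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rational curves with normal bundle $\mathcal O(i)^{n-1}$ on the blowup of $\mathbb P^n$ at very general points. The problem, treated by Dumitrescu and Miranda for $n=3$, is to recognize the Cremona transforms of lines by a quadratic invariant. For $i\ge0$ we solve it in every dimension and for any number of points. The invariant is nonnegative, we list the classes on which it vanishes, and these are exactly the classes with a unique member through $i+1$ general points. For $i=-1$ we show that the criterion fails in every dimension $n\geq 6$. The first counterexample is a rigid curve of degree 21 with triple points at ten general points of $\mathbb P^6$.

## 1 Introduction

Let $X$ be the blowup of complex projective space $\mathbb P^n$, $n\ge2$, at very general points $p_1,\dots,p_r$, where $r\ge n+1$. Permutations of the points and standard Cremona transformations generate a Weyl group $W$, which acts on curve classes. The transforms of lines form a supply of rational curves, in general infinite, and one would like to recognize them from their degrees and multiplicities.

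In the plane this is done by Noether's inequality; see Nagata [Na]. The action of $W$ in higher dimensions goes back to Coble and was developed by Dolgachev and Ortland [DO] and Mukai [Mu1]. Dumitrescu and Priddis [DP] extended Noether's inequality to divisors. The problem for curves was taken up by Dumitrescu and Miranda. They treated Mori dream spaces in [DM1]. In [DM2] they proved an inequality of Noether type for $n=3$ and derived a sharp criterion from it.

Here we allow arbitrary $n$ and $r$. The answer depends on whether the curve moves.

### 1.1 Moving curves

An *$(i)$-curve*, for $i\ge-1$, is an immersion $f\colon\mathbb P^1\to X$ with normal bundle $N_f\cong\mathcal O(i)^{n-1}$. In [DM1, DM2] the map is also required to be an embedding, and our counterexample will be one. For $i\le1$, an $(i)$-curve is a *Weyl line* if its class is in the $W$-orbit of a line through $1-i$ of the points.

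Write $\beta=(d;m_1,\dots,m_r)$ for the class of degree $d$ with multiplicities $m_j$. Exponents denote repetition, and zeros are omitted. Define
$$
\delta(\beta)=\frac{(d-1)(d-n)}{n-1}-\sum_j m_j(m_j-1).
$$
This number is $W$-invariant. For $n=2$ it is twice the arithmetic genus. For an $(i)$-curve with $i\le1$, it vanishes exactly when the quadratic invariant $d^2-(n-1)\sum m_j^2$ of [DM1, DM2] equals that of a Weyl line.

**Theorem 1 (Moving curves).** *Suppose that $\beta$ is the class of an $(i)$-curve with $i\ge0$. Then $\delta(\beta)\ge0$. Equality holds if and only if $\beta$ is $W$-equivalent to one of the following classes, where $\mu\ge0$ is an integer.*

| class | $i$ |
|---|---|
| $((n-1)\mu+1;\ \mu^{n-1},1)$ | $2\mu$ |
| $((n-1)\mu+1;\ \mu^{n-1})$ | $2\mu+1$ |
| $(n;\ 1^k)$, $0\le k\le n-2$ | $n+2-k$ |

*If $i\in\{0,1\}$, then $\beta$ is $W$-equivalent to a class of degree at most $1+\frac12(n^2-1)\delta(\beta)$. In particular, a $(0)$-curve or a $(1)$-curve is a Weyl line if and only if $\delta=0$.*

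There is a unique rational normal curve through $n+3$ general points. Our second result is a converse to this classical statement. Let $\nu(\beta)$ be the number of irreducible rational curves of class $\beta$ through $i+1$ very general points of $X$.

**Theorem 2 (Uniqueness).** *Suppose that $\beta$ is the class of an $(i)$-curve with $i\ge0$. Then $0<\nu(\beta)<\infty$, and*
$$
\nu(\beta)=1\iff\delta(\beta)=0 .
$$

### 1.2 Rigid curves

For $i=-1$ the following is known.

**Fact 1 (Dumitrescu–Miranda [DM1]).** *Consider classes with $d>0$ and $m_j\geq0$ which have the canonical degree and the quadratic invariant of a line through two points. If $X$ is a Mori dream space, they are $(1;1^2)$ and $(n;1^{n+3})$, up to order. In $\mathbb P^6$ the class $(21;3^{10})$ has these invariants but is not the class of a Weyl line.*

The last assertion concerns only a numerical class. We show that this class contains a $(-1)$-curve.

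**Theorem 3 (A rigid curve which is not a Weyl line).** *Suppose that $n\ge6$. The blowup of $\mathbb P^n$ at $n+4$ general points contains a smooth rational curve with normal bundle $\mathcal O(-1)^{n-1}$ and class*
$$
(4n-3;\ 4^{n-6},3^{10}).
$$
*This curve has $\delta=0$ and is not a Weyl line.*

The possible classes of such curves are very restricted. A *Weyl divisor* is a Cremona transform of an exceptional divisor.

**Theorem 4 (Rigid curves).** *Suppose that $\beta$ is the class of a $(-1)$-curve contained in no Weyl divisor. Then $\delta(\beta)\ge0$. If equality holds, then $n\ge6$ and, for some integer $a\ge1$, the class $\beta$ is $W$-equivalent to*
$$
\bigl((n-1)(3a+1)+1;\ (3a+1)^{n-6},\,3a,\,(2a+1)^9\bigr).\tag{1}
$$

Theorem 3 realizes the class (1) with $a=1$. We do not decide existence for $a\ge2$, and we do not classify $(-1)$-curves inside Weyl divisors. So for rigid curves in dimensions 4 and 5, the criterion is reduced to curves inside Weyl divisors but is not proved.

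### 1.3 Methods

Section 2 combines Cremona invariance with a restriction on multiplicities. Arguments of this form are used to evaluate Gromov–Witten invariants for $n=2,3$ by Göttsche and Pandharipande [GP], Bryan and Karp [BK], and Karp, Liu and Mariño [KLM]. Our restriction comes from normal directions pointing towards $p_j$, as in Atanasov, Larson and Yang [ALY].

The curve of Theorem 3 is built from the Gale dual points in the plane; see Eisenbud and Popescu [EP]. Mukai [Mu2] and Casagrande, Codogni and Fanelli [CCF] relate such blowups to rank two sheaves on the Gale dual surface $S$, where rigid lines appear as pencils of extensions. Our construction is modelled on the extensions of $\mathcal O(-2K_S)$ by $\mathcal O(K_S)$, but the proof needs no moduli of sheaves.

## 2 Cremona

This section contains the proofs of Theorems 1, 2 and 4. They use a numerical statement, Proposition 8, which is proved in Section 3.

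### 2.1 The blowup of $\mathbb P^n$ at points

Let $H$ be the hyperplane class and $E_j$ the exceptional divisors, so that $d=H\cdot\beta$ and $m_j=E_j\cdot\beta$. With $|m|=\sum m_j$ we have
$$
-K_X\cdot\beta=(n+1)d-(n-1)|m| .
$$

We recall the Cremona action from [DO, Mu1]. The standard transformation centered at $p_1,\dots,p_{n+1}$ lifts to a map from $X$ to another such blowup. It is an isomorphism outside subsets of codimension at least two. It exchanges $E_1,\dots,E_{n+1}$ with the proper transforms of the coordinate hyperplanes, and it is a local isomorphism away from these divisors.

The divisor class $aH-\sum b_jE_j$ goes to a class of degree $na-b_1-\dots-b_{n+1}$. The dual action on curve classes is
$$
d\mapsto d+(n-1)c,\qquad m_j\mapsto m_j+c\quad(j\le n+1),\qquad c=d-m_1-\dots-m_{n+1}.
$$
It preserves $K_X\cdot\beta$ and $d^2-(n-1)\sum m_j^2$. The sum of these two numbers is $(n-1)\delta-n$, so it preserves $\delta$.

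A word $w$ in the generators of $W$ thus gives a map $\varphi_w\colon X\dashrightarrow X^w$. The Weyl divisors are the proper transforms in $X$ of the exceptional divisors of all the $X^w$. They include the hyperplanes through $n$ of the points.

Call $\beta$ *reduced* if
$$
m_1\ge\dots\ge m_r\ge0,\qquad d\ge m_1+\dots+m_{n+1}.
$$

**Lemma 5.** *If $\beta$ is reduced, every class in its orbit has degree at least $d$.*

*Proof.* The generators act by $\beta\mapsto\beta+(\alpha_j\cdot\beta)\gamma_j$. Here $\alpha_0=H-E_1-\dots-E_{n+1}$ and $\gamma_0=(n-1;1^{n+1})$. For $j\ge1$, we have $\alpha_j=E_j-E_{j+1}$, and $\gamma_j$ has degree zero and multiplicities $-1,1$ in positions $j,j+1$.

The matrix $(-\alpha_j\cdot\gamma_k)$ is a generalized Cartan matrix, and $\beta$ is in the fundamental chamber. By [Ka, Proposition 3.12], $w\beta-\beta$ is a nonnegative combination of the $\gamma_j$. These have nonnegative degree. ∎

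### 2.2 Properties of $(i)$-curves

Put $\mu=(d-1)/(n-1)$. For an $(i)$-curve, the equality $-K_X\cdot\beta=2+(n-1)i$ becomes
$$
d=(n-1)\mu+1,\qquad |m|=(n+1)\mu+1-i=d+2\mu-i.\tag{2}
$$

We use three standard properties of rational curves; see [Ko, Chapter II].

* **(F1)** A general deformation of a free curve avoids any given subset of codimension at least two.
* **(F2)** If a rational curve passes through $k\ge1$ very general points, its normalization $f$ satisfies $H^1(N_f(-k))=0$. Its anticanonical degree is therefore at least $2+(n-1)(k-1)$, and equality makes $f$ a $(k-1)$-curve.
* **(F3)** For $i\ge0$, the space of $(i)$-curves with $i+1$ distinct marked points is smooth, and evaluation to $X^{i+1}$ is étale.

**Lemma 6.** *If $\beta$ is the class of an $(i)$-curve with $i\ge0$, then $w\beta$ is the class of an $(i)$-curve on $X^w$. In particular, it has positive degree and nonnegative multiplicities.*

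*Proof.* A general deformation is again an $(i)$-curve. By (F1) it lies in the locus where $\varphi_w$ is an isomorphism. These curves cover a dense subset of $X^w$, which gives the last assertion. ∎

**Lemma 7.** *On the blowup of $\mathbb P^n$ at any distinct points, let $f$ be an $(i)$-curve of positive degree. If its image in $\mathbb P^n$ is not a line through $p_j$, then $m_j\le\mu$.*

*Proof.* The point $p_j$ defines a section of $T_{\mathbb P^n}(-1)$ tangent to the lines through $p_j$. On the blowup it vanishes along $E_j$ and has a simple pole along every other exceptional divisor. So it gives a map
$$
\mathcal F_j=\mathcal O\Bigl(H+E_j-\sum_{l\ne j}E_l\Bigr)\longrightarrow T_X .\tag{3}
$$
By hypothesis the induced map $f^*\mathcal F_j\to N_f$ is nonzero. Hence $d+2m_j-|m|\le i$, which by (2) is the assertion. ∎

**Proposition 8 (Noether inequality).** *Suppose that $\beta$ is reduced, satisfies (2) with $i=-1$, and has $m_1\le\mu$. Then:*

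(a) *$\delta(\beta)\ge0$, with equality only if $n\ge6$ and $\beta$ has the form (1).*

(b) *If $m_j=1$ for some $j>n+1$, then $\delta(\beta)\ge(2\mu+n)/(n+1)$.*

### 2.3 Proof of Theorem 1

By Lemma 6 we may choose $\beta$ of least degree in its orbit and order its multiplicities. Then $\beta$ is reduced. If $d=1$, equation (2) gives the two classes in the table with $\mu=0$.

Assume $d\ge2$. Blow up $i+1$ general points of the curve. This produces a $(-1)$-curve whose class $\beta^+$ has $i+1$ additional multiplicities equal to 1. The values of $\mu$ and $\delta$ are unchanged. Lemma 7, applied to this curve, gives $m_j\le\mu$ for all $j$ and also $\mu\ge1$.

If $m_{n+1}\ge1$, then $\beta^+$ is reduced, and Proposition 8(b) yields
$$
\delta(\beta)>\frac{2\mu}{n+1}>0.\tag{4}
$$
For $i\le1$ this case always occurs, because $|m|=d+2\mu-i>d$. Thus (4) proves the degree bound.

It remains to treat classes with $k\le n$ nonzero multiplicities. Here $|m|\le d$ and
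$$
\delta(\beta)=(n-1)\mu(\mu-1)-\sum m_j(m_j-1).
$$
If $\mu=1$, then $\beta=(n;1^k)$, which is in the table. Let $\mu>1$.

* If $k\le n-1$, then $m_j\le\mu$ gives $\delta\ge0$. Equality requires the multiplicities to be $\mu^{n-1}$.
* If $k=n$, then $\sum m_j(m_j-1)\le\mu(|m|-n)\le(n-1)\mu(\mu-1)$. Equality requires $|m|=d$ and $m_j\in\{1,\mu\}$ for $j\leq n$. The multiplicities are then $\mu^{n-1},1$.

Conversely, every class in the table has $\delta=0$, and its value of $i$ is given by (2). ∎

### 2.4 Proof of Theorem 2

Properties (F2) and (F3) show that $\nu(\beta)$ is finite and positive.

Blow up $i$ of the $i+1$ points. The proper transform of a counted curve still passes through a very general point, so its anticanonical degree is at least 2. It therefore has multiplicity exactly one at each new center. Neither $\nu$ nor $\delta$ changes, and we may assume $i=0$.

Let $\pi\colon\mathcal C\to B$ be the universal family of $(0)$-curves of class $\beta$. The evaluation $e\colon\mathcal C\to X$ is étale of degree $\nu(\beta)$. By (F1) this degree is unchanged under $\varphi_w$. If $\delta=0$, Theorem 1 reduces us to lines through one of the $p_j$, and so $\nu=1$.

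Suppose that $\nu=1$. Then $e$ is an open immersion. A nonconstant rational function on $B$ defines a rational function on $X$ which is regular near a general fiber of $\pi$. Its polar divisor $M$ moves without fixed components and satisfies $M\cdot\beta=0$.

These properties persist on each $X^w$. Choose the model in which $M=aH-\sum b_jE_j$ has least degree. After reordering,
$$
a\ge1,\qquad b_1\ge\dots\ge b_r\ge0,\qquad b_1+\dots+b_{n+1}\le(n-1)a .
$$
In particular, $b=b_{n+1}$ is less than $a$. If $d\ge2$ in this model, then Lemma 7 and (2) give
$$
\sum_j b_jm_j\le b|m|+\mu\sum_{j\le n+1}(b_j-b)=b+\mu\sum_{j\le n+1}b_j<a+(n-1)\mu a=ad .
$$
This contradicts $M\cdot\beta=0$. Hence $d=|m|=1$, and $\delta=0$. ∎

### 2.5 Proof of Theorem 4

Let $C$ be the image of the curve. By induction on the length of $w$, the map $\varphi_w$ is a local isomorphism at the generic point of $C$. The proper transform $C^w$ lies in no Weyl divisor of $X^w$. Its class need not be $w\beta$, since $C$ may meet the indeterminacy locus. We therefore compute intersection numbers on $X$.

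Every Weyl divisor has nonnegative degree on $C$. So each class $w\beta$ has nonnegative multiplicities, and its degree is at least the sum of any $n$ of them. As $w\beta\neq0$, its degree is positive. Minimizing the degree, we find $w$ such that $\beta'=w\beta=(d;m_1,\dots,m_r)$ is reduced. Equation (2) excludes $d=1$.

By Proposition 8(a), it suffices to prove $m_1\le\mu$. Transport the maps (3) from $X^w$ to $X$, extending them across codimension two. The argument of Lemma 7 then shows that $m_j\le\mu$ unless $C^w$ is a line through the $j$th point.

Suppose $m_1>\mu$, so that $C^w$ is a line through the first point. It misses the second, since it lies in no Weyl divisor. Thus $m_2\le\mu<m_1$. With $\lambda=(1;1)$, the class $\beta'-\lambda$ is therefore reduced and has positive degree. Lemma 5 gives
$$
H\cdot\beta>H\cdot w^{-1}\lambda .
$$
By (F1), general lines through the first point of $X^w$ transform to curves of class $w^{-1}\lambda$. Specialize these lines to $C^w$. The limit cycle on $X$ contains $C$, and $H$ is nef, so $H\cdot\beta\le H\cdot w^{-1}\lambda$. This is a contradiction. ∎

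## 3 The Noether inequality

We prove Proposition 8. Put $k=m_{n+1}$ and $c=d-m_1-\dots-m_{n+1}\ge0$. Since $|m|=d+2\mu+1>d$, we have $1\le k\le\mu$. Define the nonnegative numbers
$$
A=\sum_{j\le n+1}(\mu-m_j)(m_j-k),\qquad B=\sum_{j>n+1}m_j(k-m_j).
$$
Expanding and using $|m|=(n+1)\mu+2$, we find
$$
\sum m_j^2=\mu(d-c)+2k-A-B .
$$
Also $\delta=(n-1)\mu^2+2\mu+2-\sum m_j^2$. Therefore
$$
\delta=\mu+2-2k+\mu c+A+B.\tag{5}
$$

If $m_j=1$ for some $j>n+1$, then $B\ge k-1$ and $\delta\ge\mu-k+1$. Combining this with $(n+1)k\le d=(n-1)\mu+1$ proves (b).

For (a), suppose $\delta\le0$. If $c\ge1$, then (5) gives $\delta\ge2$. If $B>0$, then $B\ge k-1$ and $\delta\ge1$. Hence $c=B=0$.

The nonzero $m_j$ with $j>n+1$ now all equal $k$, and their sum is $2\mu+1$. There are at least three of them, because $k\le\mu$. If there were four or more, (5) would give $\delta\ge3/2$. So $3k=2\mu+1$. Setting $a=\mu-k$, we obtain
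$$
\mu=3a+1,\qquad k=2a+1,\qquad \delta=1-a+A .
$$
In particular $a\ge1$.

For $j\le n+1$ put $x_j=\mu-m_j\in[0,a]$. Then $\sum x_j=2\mu-1=6a+1$. Let $g$ be the function of period $a$ which equals $x(a-x)$ on $[0,a]$. For $x,y\in[0,a]$,
$$
g(x)+g(y)-g(x+y)=\begin{cases}2xy&x+y\le a,\\2(a-x)(a-y)&x+y\ge a.\end{cases}
$$
Consequently
$$
A=\sum g(x_j)\ge g(6a+1)=a-1 .
$$
So $\delta=0$, and at most one $x_j$ lies strictly between $0$ and $a$. Up to order, the $x_j$ must be $0^{n-6},1,a^6$. It follows that $n\ge6$, that $\mu$ and $a$ are integers, and that $\beta$ is the class (1). ∎

## 4 Construction

From now on $n\ge6$ and $r=n+4$.

### 4.1 Ten points and binary septics

Let $P_k$ be the space of polynomials in $z$ of degree at most $k$, and put $V=P_7^*$. An element $h\in V$ defines the *Hankel form* $(a,b)\mapsto h(ab)$ on $P_3\times P_4$. Let $\Sigma\subset V$ be the scheme defined by its maximal minors. Write $\mathrm{ev}_u\in V$ for evaluation at $u\in\mathbb C$.

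We need three known results.

**Fact 2 (Sylvester; see [IK, §1.3]).** *The locus $\Sigma$ is irreducible of dimension 6, and its general element is a combination of three distinct evaluations. A general element of $V$ is a combination of four distinct evaluations.*

**Fact 3 (Hilbert–Burch; see [E, Chapter 3]).** *Ten general points of $\mathbb P^2$ are cut out by the maximal minors of a $4\times5$ matrix of linear forms. Whenever the maximal minors of such a matrix define a finite scheme, they are linearly independent.*

**Fact 4 (A case of [CM]).** *No plane curve of degree 9 has multiplicity at least 3 at ten general points.*

Let $\mathcal H$ be the open set of linear maps $\phi\colon\mathbb C^3\to V$ for which $\phi^{-1}(\Sigma)$ defines ten reduced points of $\mathbb P^2$.

**Proposition 9.** *Ten general points of $\mathbb P^2$ arise from some $\phi\in\mathcal H$.*

*Proof.* Let $T=(T_1,T_2,T_3)$ be any triple of bilinear forms on $P_3\times P_4$. Define
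$$
S(T)=\{\sigma\in\operatorname{Hom}(P_3,P_4):\ T_l(a,\sigma b)=T_l(b,\sigma a)\text{ for all }a,b,l\}.
$$
These are 18 equations in 20 unknowns, so $\dim S(T)\ge2$.

The forms $T_l$ are Hankel if and only if $S(T)$ contains multiplication by $1$ and by $z$. Indeed, these two conditions give
$$
T_l(z^j,z^{k+1})=T_l(z^k,z^{j+1})=T_l(z^{j+1},z^k)\qquad(j\le2,\ k\le3).
$$

We exhibit a Hankel triple $T^0$ with $\dim S(T^0)=2$. Let $\epsilon_k\in V$ extract the coefficient of $z^k$, and take
$$
h_1=\epsilon_1+\epsilon_2,\qquad h_2=\epsilon_5,\qquad h_3=\epsilon_0+\epsilon_4+\epsilon_7 .
$$
With $\sigma_j=\sigma(z^j)$, the equations are $h_l(z^j\sigma_k)=h_l(z^k\sigma_j)$. Those with $l=1$ and $k=3$ say that $z^3$ divides $\sigma_3$. After subtracting multiplication by a linear polynomial, we may assume $\sigma_3=0$. The remaining equations for $h_1$ and $h_2$ give
$$
\begin{aligned}
\sigma_0&=x+yz,\\
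\sigma_1&=(E+x)+(x+y)z+Cz^3+Dz^4,\\
\sigma_2&=E+xz+Fz^3+Cz^4
\end{aligned}
$$
for some constants $x,y,C,D,E,F$. The equations for $h_3$ are then
$$
y=x+y+D=x+C=E+x+D=E+C=F=0 .
$$
Their only solution is zero, as required.

For $T$ near $T^0$, the space $S(T)$ thus has a basis close to $(1,z)$. By Kronecker's classification of pencils, the pair $(1,z)$ has an open orbit in $\operatorname{Hom}(P_3,P_4)^2$ under $GL(P_3)\times GL(P_4)$. So a general triple becomes Hankel after changes of basis. These changes preserve the ideal of maximal minors, and Fact 3 completes the proof. ∎

Let $Y$ be the space of tuples $(\phi,v_1,\dots,v_{10})$, where $\phi\in\mathcal H$ and the $v_j\in\mathbb C^3$ represent its ten points. Since these points are reduced, $\Sigma$ is smooth at $\phi(v_j)$ and $\phi$ is transverse to it there. So $Y$ is smooth of dimension $24+10$.

By Proposition 9, some component of $Y$ dominates $(\mathbb C^3)^{10}$. Fix a general point of this component. Generic smoothness gives
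$$
\dim\{\dot\phi\in\operatorname{Hom}(\mathbb C^3,V):\ \dot\phi(v_j)\in T_{\phi(v_j)}\Sigma\text{ for }j\le10\}=4.\tag{6}
$$

For $x\in\mathbb C^3$, let $K_x\in P_4$ be the polynomial whose coefficients are the signed maximal minors of the Hankel form of $\phi(x)$. When this form has rank 4, $K_x$ spans its kernel. By Fact 3, the five coefficients are linearly independent quartics in $x$.

Choose further general vectors $v_{11},\dots,v_r$. By Fact 2 we can write
$$
\phi(v_j)=\sum_{u\in D_j}c_u\,\mathrm{ev}_u,\qquad c_u\ne0,\qquad
|D_j|=\begin{cases}3&j\le10,\\4&j>10.\end{cases}\tag{7}
$$
For $j\le 10$ this uses that a general plane in $\mathbb P^7$ avoids any given proper closed subset of $\mathbb P(\Sigma)$.

The sets $D_j\subset\mathbb C$ are pairwise disjoint. Indeed, pairs of points of $\mathbb P(\Sigma)$ whose triples overlap form a family of dimension 9. The planes containing such a pair form a family of dimension at most $9+5$, whereas planes in $\mathbb P^7$ have 15 parameters. For $j>10$, the set $D_j$ consists of the roots of $K_{v_j}$, and these avoid any given finite set when $v_j$ is general.

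### 4.2 The curve

Let
$$
U=\Bigl\{\lambda\in\mathbb C^r:\ \sum\lambda_jv_j=0\Bigr\}.
$$
Regard $U$ as the space of linear forms on $\mathbb P^n$, and let $p_j$ be the point $\lambda\mapsto\lambda_j$. As the $v_j$ are general, so are their Gale dual points $p_j$.

Put
$$
\Pi(t)=\prod_j\prod_{u\in D_j}(t-u),\qquad y_j(t)=\sum_{u\in D_j}\frac{c_u}{t-u},
$$
and for $\lambda\in U$ define the polynomial
$$
f_\lambda(t)=\Pi(t)\sum_j\lambda_jy_j(t).\tag{8}
$$
For $0\le k\le7$, the coefficient of $t^{-k-1}$ in the expansion of $\sum\lambda_jy_j$ at infinity is $\sum\lambda_j\phi(v_j)(z^k)=0$. Since $\Pi$ has degree $4n+6$, we get $\deg f_\lambda\le4n-3$.

We view the $f_\lambda$ as sections of $\mathcal O_{\mathbb P^1}(4n-3)$. Formula (8) then holds at $t=\infty$ with the conventions
$$
\Pi(\infty)=1,\qquad y_j(\infty)=\sum_{u\in D_j}c_uu^8 .
$$
For $u\in D_j$ we have $f_\lambda(u)=\Pi'(u)c_u\lambda_j$. So the map $f=(f_\lambda)$ sends $D_j$ to $p_j$.

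## 5 Smoothness and rigidity

### 5.1 Two determinants

For $t\in\mathbb C$ put $L_t=t-z$ and $w_t=1$. Put $L_\infty=1$ and $w_\infty=z^4$. In each case $L_t,zL_t,z^2L_t,z^3L_t,w_t$ is a basis of $P_4$.

For $x\in\mathbb C^3$ and $0\le k,l\le3$, set
$$
M_{kl}=\phi(x)(L_tz^{k+l}),\qquad b_k=\phi(x)(w_tz^k).
$$
Thus $(M\mid b)$ is a matrix of the Hankel form of $\phi(x)$. Define a quartic $\Delta_t$ and a quintic $R_t$ by
$$
\det\begin{pmatrix}M&b\\b^{T}&y\end{pmatrix}=y\,\Delta_t(x)+R_t(x).\tag{9}
$$
Let $\mathfrak m_j$ be the maximal ideal of $v_j\in\mathbb C^3$.

**Lemma 10.**

(a) *The forms $\Delta_t$ are nonzero and pairwise nonproportional.*

(b) *The forms $\Delta_t$ and $R_t$ are coprime.*

(c) *Let $j\le10$. Then $\Delta_t,R_t\in\mathfrak m_j$. If $t\in D_j$, then $\Delta_t\in\mathfrak m_j^2$. Otherwise $R_t+y_j(t)\Delta_t\in\mathfrak m_j^2$.*

*Proof.* Up to sign, $\Delta_t(x)$ is $K_x(t)$, read as the coefficient of $z^4$ when $t=\infty$. Independence of the coefficients of $K_x$ gives (a).

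Suppose that $(M\mid b)$ has rank 4 and $\det M=0$. The symmetric matrix $M$ then has a one-dimensional kernel, spanned by a vector $e$ with $e^Tb\ne0$. Its adjugate is $\kappa ee^T$ with $\kappa\ne0$, so $R_t=-\kappa(e^Tb)^2\ne0$. Hence $\Delta_t$ and $R_t$ have finitely many common zeros in $\mathbb P^2$, which proves (b).

At $x=v_j$ the matrix $(M\mid b)$ has rank 3, so (9) vanishes for every $y$. If $t\in D_j$, then (7) shows that $M$ has rank at most 2. If $t\notin D_j$ and $y=y_j(t)$, the matrix in (9) represents the form
$$
(a,a')\longmapsto\sum_{u\in D_j}c_u\,\frac{a(u)a'(u)}{L_t(u)}
$$
on $P_4$, which has rank at most 3. A determinant vanishes to order at least two at a matrix of corank at least two. This proves (c). ∎

### 5.2 Proof of Theorem 3

**The class.** Let $I\subset\{1,\dots,10\}$ have at least nine elements, and let $t\in\mathbb P^1$ lie outside $\bigcup_{j\in I}D_j$. We claim that
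$$
\sum\lambda_jy_j(t)\ne0\quad\text{for some }\lambda\in U\text{ supported on }I.\tag{10}
$$

Otherwise there is a linear form $\ell$ with $y_j(t)=\ell(v_j)$ for all $j\in I$. By Lemma 10, $R_t+\ell\Delta_t$ is then a nonzero quintic singular at nine general points. By Bézout's theorem it contains the smooth cubic through them. The residual conic must pass through all nine, which is impossible.

Fix $j$, and choose $I$ not containing $j$. If $t$ lies in none of the $D_l$, then (8) and (10) give $\lambda$ with $\lambda_j=0$ and $f_\lambda(t)\ne0$. If $t\in D_j$, they give $\lambda$ with $\lambda_j=0$ such that $f_\lambda$ has a simple zero at $t$.

So $f$ has no base points, and $f^{-1}(p_j)=D_j$ as schemes. Its lift to $X$, again denoted by $f$, has class $\beta=(4n-3;4^{n-6},3^{10})$ up to order.

**Injectivity.** Suppose that $f(s)=f(t)$ in $X$ with $s\ne t$. Then $s$ and $t$ lie in the same $D_j$, or both lie in none. The set $I$ of indices $j\le10$ with $s,t\notin D_j$ has at least nine elements.

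Compare the values of the $f_\lambda$ at $s$ and $t$, or their first derivatives if both points lie in some $D_j$. By (10) there are a constant $\kappa\ne0$ and a linear form $\ell$ with
$$
y_j(s)-\kappa y_j(t)=\ell(v_j)\qquad(j\in I).
$$
Consider the form of degree 9
$$
G=R_s\Delta_t-\kappa R_t\Delta_s+\ell\Delta_s\Delta_t .
$$
For $j\in I$, Lemma 10(c) gives
$$
G\equiv\bigl(\ell-y_j(s)+\kappa y_j(t)\bigr)\Delta_s\Delta_t\equiv0\pmod{\mathfrak m_j^3}.
$$
If $j\le10$ is not in $I$, then $\Delta_s,\Delta_t\in\mathfrak m_j^2$, and again $G\in\mathfrak m_j^3$.

Fact 4 forces $G=0$. So $\Delta_s$ divides $R_s\Delta_t$, contradicting Lemma 10(a) and (b).

**The normal bundle.** A first order deformation of $f\colon\mathbb P^1\to X$ gives a deformation of the polynomials $f_\lambda$, unique up to a common scalar. It also deforms each $D_j=f^*E_j$. At the deformed points of $D_j$, the value of $f_\lambda$ is still proportional to $\lambda_j$.

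By partial fractions, the deformed polynomials therefore have the form (8), with deformed $u$ and $c_u$. The bound on their degree says that the deformed sums $q_j=\sum_{u\in D_j}c_u\mathrm{ev}_u$ satisfy $\sum\lambda_jq_j=0$ for all $\lambda\in U$. Hence $\dot q_j=\dot\phi(v_j)$ for a unique linear map $\dot\phi$, and $\dot\phi$ lies in the space (6).

Since $|D_j|\le4$, the values and first derivatives at the points of $D_j$ are independent functionals on $P_7$. As $c_u\neq0$, the map $\dot\phi$ determines all $\dot u$ and $\dot c_u$. Allowing for the common scalar, (6) gives
$$
h^0(f^*T_X)+1\le4 .
$$
The three sections of $T_{\mathbb P^1}$ thus exhaust $H^0(f^*T_X)$, so $H^0(N_f)=0$.

It follows that $N_f$ has no torsion, so the injective map $f$ is an embedding. Every summand of $N_f$ is negative, and
$$
\deg N_f=(n+1)(4n-3)-(n-1)(4n+6)-2=1-n .
$$
Therefore $N_f\cong\mathcal O(-1)^{n-1}$.

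**The orbit.** We have $\delta(\beta)=12(n-1)-12(n-6)-60=0$. The $n+1$ largest multiplicities sum to $4(n-6)+21=4n-3$, so $\beta$ is reduced. By Lemma 5 its orbit contains no class of degree one. ∎
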